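\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Vec}{\operatorname{\mathsf{Vec}}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Inn}{\mathsf{Inn}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\begin{document}

\title[The Brauer-Picard action on Lagrangian subcategories]{Twisted group algebras and the Brauer-Picard action on Lagrangian subcategories}
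\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nikshych and Riepel says that the Brauer-Picard group of $\Vec_G$ permutes transitively the Lagrangian subcategories of $\Z(\Vec_G)$ equivalent to $\Rep(G)$, with stabilizer $H^2(G,k^\times)\rtimes\Out(G)$. We derive it from basic Morita theory, linear algebra in twisted group algebras, and Burnside's counting lemma. The count also justifies a step that the original proof states without argument: if $\Vec_G^\omega$ is Morita equivalent to $\Vec_G$, then $\omega$ is a coboundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The invertible bimodule categories over a fusion category $\A$, taken up to equivalence, form its Brauer-Picard group $\BrPic(\A)$. This group acts on the center $\Z(\A)$, and Etingof, Nikshych, and Ostrik \cite{ENO2} proved that the resulting homomorphism
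\begin{equation}
\label{ENO}
\BrPic(\A)\to \Aut^{br}(\Z(\A))
\end{equation}
to the group of braided autoequivalences is bijective.

For the category $\Vec_G$ of vector spaces graded by a finite group $G$, Nikshych and Riepel \cite{NR} studied the action on the set $\mathbb{L}_0(G)$ of Lagrangian subcategories of $\Z(\Vec_G)$ that are braided equivalent to $\Rep(G)$. Their main result, on which their computations of Brauer-Picard groups rest, has two parts. The action is transitive \cite[Proposition 7.6]{NR}. The stabilizer of $\Rep(G)$ consists of the autoequivalences induced from $\Vec_G$ and is isomorphic to $H^2(G,k^\times)\rtimes\Out(G)$ \cite[Corollary 6.9, Lemma 6.10]{NR}. Consequently,
\begin{equation}
\label{order}
|\BrPic(\Vec_G)|=|H^2(G,k^\times)|\cdot|\Out(G)|\cdot|\mathbb{L}_0(G)|.
\end{equation}

In \cite{NR} the stabilizer is obtained from the Davydov-Nikshych theorem on Picard groups of braided categories \cite{DN}, Greenough's computation of the Picard group of $\Rep(G)$ \cite{Gr}, and the determination of $\Aut^{br}(\Rep(G))$. Transitivity is obtained from de-equivariantization \cite{DGNO}, the theory of \'etale algebras \cite{DMNO}, and the theorem that fusion categories with equivalent centers are Morita equivalent. Later, Marshall and Nikshych \cite[Section 3]{MN} described orbits and stabilizers for any fusion category by means of Lagrangian algebras; see also \cite{GP} and, for finite tensor categories, \cite{SY}. Either approach reduces transitivity to the following assertion:
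\begin{equation}
\label{claim}
\text{if $\Vec_G^\omega$ is Morita equivalent to $\Vec_G$, then $\omega$ is a coboundary.}
\end{equation}
It is used without argument in \cite[Remark 7.5]{NR}, and we do not know of a published proof.

Here we prove both parts without Picard groups of braided categories, \'etale algebras, de-equivariantization, or modular data. Even the bijectivity of \eqref{ENO} is needed only to restate the conclusion for $\Aut^{br}(\Z(\Vec_G))$. The proof rests on two observations. First, for a twisted group algebra $R$ in $\Vec_G$, one can read off directly which central objects become trivial $R$-bimodules. This determines the stabilizer, and it also reduces transitivity to \eqref{claim}. Second, a non-trivial class $\omega$ strictly decreases the number of indecomposable module categories. This gives \eqref{claim}.

The idea of matching Lagrangian subcategories with module categories having pointed duals is due to Naidu and Nikshych \cite{NN}, and its compatibility with \eqref{ENO} is noted in \cite[Remark 7.13]{NR}. We need only a small part of that correspondence and prove it directly.

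Sections~\ref{conventions} and~\ref{Morita} fix notation and state the general facts that we quote. Section~\ref{counting} contains the proof of \eqref{claim}. The stabilizer is found in Section~\ref{stabilizer}. In Section~\ref{action} we prove transitivity and arrive at the full statement, Theorem~\ref{main}. Section~\ref{examples} gives two illustrations.

\section{Conventions and notation}
\label{conventions}

The ground field $k$ is algebraically closed of characteristic $0$, and $G$ is a finite group. Module categories are finite and semisimple, functors are $k$-linear, and cochains are normalized. Our terminology is that of \cite{EGNO}. We write $\Vec_G^\omega$ for the category of finite-dimensional $G$-graded spaces with associator $\omega\in Z^3(G,k^\times)$, and $\delta_g$, $g\in G$, for its simple objects. Every \emph{pointed} fusion category, i.e., one whose simple objects are all invertible, has this form for some group and cocycle.

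An object of $\Z(\Vec_G)$ is a graded space $X=\bigoplus_{a\in G}X_a$ with a linear action of $G$ such that $g\cdot X_a=X_{gag^{-1}}$. Its half-braiding with $V\in\Vec_G$ is
\begin{equation}
\label{braiding}
V\ot X\to X\ot V:\quad v\ot x\mapsto (g\cdot x)\ot v,\qquad v\in V_g,
\end{equation}
and the same formula gives the braiding of $\Z(\Vec_G)$.

For any $\omega$, a half-braiding on a multiple of the unit object of $\Vec_G^\omega$ is just a linear action of $G$. Hence the central objects lying over multiples of the unit form a symmetric subcategory $\Rep(G)\subset\Z(\Vec_G^\omega)$.

A braided fusion category is \emph{Tannakian} if it is braided equivalent to the representation category of a finite group. This group is unique up to isomorphism, since it is the automorphism group of any symmetric fiber functor, and all such functors are isomorphic \cite[Theorem 3.2]{DM}.

For a fusion subcategory $\L$ of a braided fusion category, $\L'$ consists of the objects whose double braiding with every object of $\L$ is the identity. One calls $\L$ \emph{Lagrangian} if it is Tannakian and $\L'=\L$. We let $\mathbb{L}_0(G)$ be the set of Lagrangian subcategories of $\Z(\Vec_G)$ braided equivalent to $\Rep(G)$. It contains $\Rep(G)$ itself: by \eqref{braiding}, an object centralizing the regular representation is concentrated in degree $1$.

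\section{Some facts about Morita equivalence}
\label{Morita}

For an algebra $R$ in a fusion category $\A$, write $\A_R$ and ${}_R\A_R$ for the categories of right $R$-modules and of $R$-bimodules in $\A$. Fusion categories $\A$ and $\B$ are \emph{Morita equivalent} if there is an invertible $(\A,\B)$-bimodule category $\M$. We use three standard facts about such $\M$.

\begin{enumerate}
\item[(M1)] As a left module category, $\M$ is indecomposable. If $\A_R$ is an indecomposable module category, then ${}_R\A_R$ is a fusion category with unit $R$. Making $\A_R$ an invertible $(\A,\B)$-bimodule category amounts to choosing a tensor equivalence $F:\B\to{}_R\A_R$, with $Y\in\B$ acting by $-\ot_R F(Y)$. See \cite[Theorem 2.18]{ENO1} and \cite[Section 4.1]{ENO2}.

\item[(M2)] There is a braided equivalence $\Phi_\M:\Z(\A)\to\Z(\B)$, defined by an isomorphism $X\ot-\cong-\ot\Phi_\M(X)$ of bimodule endofunctors of $\M$. See \cite{S} and \cite[Section 5.1]{ENO2}.

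\item[(M3)] The assignment $\N\mapsto\M\bt_\B\N$ is a bijection between the equivalence classes of indecomposable module categories over $\B$ and over $\A$. Thus the number $m(\A)$ of such classes is a Morita invariant. See \cite[Section 7.12]{EGNO}.
\end{enumerate}

With this convention $\Phi_{\M\bt_\B\N}\cong\Phi_\N\circ\Phi_\M$ for invertible $\M$ and $\N$, so we take \eqref{ENO} to be the homomorphism $\M\mapsto\Phi_\M^{-1}$.

Suppose that $\M=\A_R$ as in (M1). Evaluating the isomorphism in (M2) at $R$ gives an isomorphism of $R$-bimodules
\begin{equation}
\label{underlying}
F(\Phi_\M(X))\cong X\ot R.
\end{equation}
Here $F$ is applied to the underlying object of $\Phi_\M(X)$, and $R$ acts on the left of $X\ot R$ through the half-braiding of $X$.

A \emph{twisted group algebra} in $\Vec_G^\omega$ with \emph{support} a subgroup $H\subset G$ is an algebra $R=\bigoplus_{h\in H}ku_h$, where $\deg u_h=h$ and $u_au_b=\psi(a,b)u_{ab}$ with $\psi(a,b)\in k^\times$. Associativity says that $\psi$ trivializes $\omega|_H$. We recall Ostrik's classification \cite{O}, in the form given by Natale \cite[Theorem 1.2]{Nat}.

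\begin{enumerate}
\item[(M4)] Every indecomposable module category over $\A=\Vec_G^\omega$ is equivalent to $\A_R$ for a twisted group algebra $R$. Two such algebras $R$ and $\tilde R$ give equivalent module categories if and only if $\tilde R\cong\delta_g\ot R\ot\delta_g^*$ as algebras for some $g\in G$.
\end{enumerate}

The reason for (M4) is that these algebras are the internal endomorphism algebras of the simple objects of the module category, and $G$ permutes the simple objects transitively.

\section{The number of module categories over $\Vec_G^\omega$}
\label{counting}

\begin{proposition}
\label{fewer}
If $\omega\in Z^3(G,k^\times)$ is not a coboundary, then
\[
m(\Vec_G^\omega)<m(\Vec_G).
\]
\end{proposition}

\begin{proof}
Let $S_\omega(H)$ be the set of isomorphism classes of twisted group algebras in $\Vec_G^\omega$ with support $H$. It is empty if $\omega|_H$ is not a coboundary. Otherwise, multiplying structure constants by $2$-cocycles makes it a torsor over the finite group $H^2(H,k^\times)$.

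The group $G$ acts on $\bigsqcup_H S_\omega(H)$ by conjugation, and by (M4) there are $m(\Vec_G^\omega)$ orbits. Burnside's lemma gives
\begin{equation}
\label{Burnside}
m(\Vec_G^\omega)=\frac1{|G|}\sum_{H\subset G}\ \sum_{g\in N_G(H)}|S_\omega(H)^g|,
\end{equation}
where $N_G(H)$ is the normalizer and the superscript denotes fixed points.

Conjugation by $\delta_g$ is a $k$-linear tensor functor, so $g(\zeta\cdot s)=g(\zeta)\cdot g(s)$ for $g\in N_G(H)$, $\zeta\in H^2(H,k^\times)$, and $s\in S_\omega(H)$. Here $g(\zeta)$ is the usual conjugate of a cohomology class. If $g$ fixes $s$, it therefore fixes $\zeta\cdot s$ exactly when it fixes $\zeta$. It follows that
\[
|S_\omega(H)^g|=0\qquad\text{or}\qquad |S_\omega(H)^g|=|H^2(H,k^\times)^g|.
\]
For the trivial cocycle the second alternative always holds, because $g$ fixes the ordinary group algebra of $H$. So every term of \eqref{Burnside} is at most the corresponding term for $\Vec_G$. The inequality is strict for $H=G$, since $S_\omega(G)$ is empty.
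\end{proof}

Combining this with (M3) gives \eqref{claim}.

\begin{corollary}
\label{untwisted}
If $\Vec_G^\omega$ is Morita equivalent to $\Vec_G$, then $\omega$ is a coboundary.
\end{corollary}

\section{The stabilizer of $\Rep(G)$}
\label{stabilizer}

From now on $\A=\Vec_G$, so that algebras and bimodules in $\A$ are ordinary graded algebras and graded bimodules. Let $R$ be a twisted group algebra in $\A$ with support $H$. By \eqref{braiding}, the left action on the bimodule $X\ot R$ in \eqref{underlying} is
\[
u_b(x\ot r)=(b\cdot x)\ot u_br,\qquad b\in H,\ x\in X,\ r\in R.
\]

\begin{lemma}
\label{criterion}
Suppose that $X\in\Z(\A)$ is supported on $H$. The bimodule $X\ot R$ is a multiple of $R$ if and only if
\begin{equation}
\label{central}
(b\cdot x)\ot u_bu_a^{-1}=x\ot u_a^{-1}u_b\qquad\text{for all } a,b\in H,\ x\in X_a.
\end{equation}
\end{lemma}

\begin{proof}
The degree $1$ component $W$ of $X\ot R$ is spanned by the vectors $x\ot u_a^{-1}$ with $x\in X_a$, and the action map $W\ot R\to X\ot R$ is an isomorphism of graded right modules. Condition \eqref{central} says that $u_bw=wu_b$ for all $w\in W$ and $b\in H$. If it holds, the action map is an isomorphism of bimodules. Conversely, in a direct sum of copies of $R$ every vector of degree $1$ commutes with $R$.
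\end{proof}

Let $\Aut(\A)$ be the group of isomorphism classes of tensor autoequivalences of $\A$. Such an autoequivalence consists of an automorphism of $G$ and a tensor structure, which is a $2$-cocycle. Isomorphisms of tensor functors change the cocycle by coboundaries. Hence
\begin{equation}
\label{Aut}
\Aut(\A)\cong H^2(G,k^\times)\rtimes\Aut(G).
\end{equation}

For $F\in\Aut(\A)$, let $\M_F$ be the regular left module category $\A$ with $Y\in\A$ acting on the right by $-\ot F(Y)$. Then $F\mapsto\M_F$ is a homomorphism $\Aut(\A)\to\BrPic(\A)$, cf.\ \cite[Section 4.3]{ENO2}. Let $\Delta_F$ be the autoequivalence of $\Z(\A)$ that applies $F$ to objects and to their half-braidings. The half-braiding of $\Delta_F(X)$ identifies the bimodule endofunctors $\Delta_F(X)\ot-$ and $-\ot F(X)$ of $\M_F$. Thus \eqref{ENO} sends $\M_F$ to $\Delta_F$.

\begin{proposition}
\label{stab}
The stabilizer of $\Rep(G)$ in $\BrPic(\A)$ consists of the classes $\M_F$, $F\in\Aut(\A)$. It is isomorphic to $H^2(G,k^\times)\rtimes\Out(G)$.
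\end{proposition}

\begin{proof}
Each $F$ preserves multiples of the unit object, so $\Delta_F$ preserves $\Rep(G)$.

Conversely, let $\M\in\BrPic(\A)$ stabilize $\Rep(G)$. By (M1) and (M4) we may assume that $\M=\A_R$, where $R$ is a twisted group algebra with support $H$, and that the right action is given by a tensor equivalence $F:\A\to{}_R\A_R$. Let $X\in\Rep(G)$ be the regular representation. Since $\Phi_\M(X)\in\Rep(G)$, formula \eqref{underlying} shows that $X\ot R$ is a multiple of $R$. Now \eqref{central} with $a=1$ says that $H$ acts trivially on $X$. Therefore $H=1$, $R=k$, and $\M=\M_F$.

The kernel of $F\mapsto\M_F$ is found as in \cite[Proposition 6.5]{NR}. Every left module equivalence $\A\to\M_F$ has the form $-\ot\delta_g$ for some $g\in G$. A compatible right module structure on it is the same as an isomorphism of tensor functors $F\cong\delta_g^*\ot-\ot\delta_g$. The associator of $\A$ is trivial, so these conjugations form the subgroup $\Inn(G)\subset\Aut(G)$ in \eqref{Aut}. The quotient by it is $H^2(G,k^\times)\rtimes\Out(G)$.
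\end{proof}

\section{Transitivity of the action}
\label{action}

The next two lemmas are parts of classification results of Naidu and Nikshych \cite[Theorem 1.1]{NN} and of Naidu \cite[Theorem 3.4]{Nai}, respectively. We give direct proofs. The operators $T_b$ in the second proof come from Ostrik's description of bimodules \cite{O}.

\begin{lemma}
\label{bicharacter}
Let $\L\subset\Z(\A)$ be a Lagrangian subcategory, and let $N$ be the set of $a\in G$ such that $X_a\neq0$ for some $X\in\L$. Then $N$ is a normal Abelian subgroup of $G$. There is a $G$-invariant bicharacter $\beta:N\times N\to k^\times$ such that $\beta(a,a)=1$ and
\begin{equation}
\label{scalar}
b\cdot x=\beta(a,b)\,x\qquad\text{for all } a,b\in N,\ X\in\L,\ x\in X_a.
\end{equation}
\end{lemma}

\begin{proof}
The set $N$ contains $1$ and is closed under products and conjugation, so it is a normal subgroup. Take $X,Y\in\L$ and non-zero vectors $x\in X_a$, $y\in Y_b$. Triviality of the double braiding reads
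\[
(aba^{-1}\cdot x)\ot(a\cdot y)=x\ot y.
\]
Hence $a\cdot y=\lambda^{-1}y$ for some $\lambda\in k^\times$. Comparing degrees gives $aba^{-1}=b$, and then $b\cdot x=\lambda x$. The first equation for $\lambda$ does not involve $(X,x)$, and the second does not involve $(Y,y)$. So $\lambda=\beta(a,b)$ depends only on $a$ and $b$, and $\beta(b,a)=\beta(a,b)^{-1}$. By \eqref{scalar}, $\beta$ is multiplicative in its second argument, hence in both. Applying $g\in G$ to \eqref{scalar} gives $\beta(gag^{-1},gbg^{-1})=\beta(a,b)$.

It remains to exclude $\beta(a,a)=-1$. In that case the braiding would send $x\ot x$ to $-x\ot x$. The antisymmetrizer of $X^{\ot n}$ defined by the braiding would then fix $x^{\ot n}$, and so be non-zero for every $n$. But in a Tannakian category the antisymmetrizer vanishes for large $n$.
\end{proof}

There is a twisted group algebra $R$ with support $N$ in which
\begin{equation}
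\label{commutation}
u_bu_a=\beta(a,b)\,u_au_b,\qquad a,b\in N.
\end{equation}
Indeed, write $N$ as a direct product of cyclic groups with generators $e_1,\dots,e_r$. Take for $\psi$ the bicharacter with $\psi(e_i,e_j)=\beta(e_j,e_i)$ for $i<j$ and $\psi(e_i,e_j)=1$ for $i\geq j$.

\begin{lemma}
\label{pointed}
For this algebra $R$ the fusion category ${}_R\A_R$ is pointed.
\end{lemma}

\begin{proof}
Let $P$ be a simple graded bimodule, and choose $g$ with $P_g\neq0$. Consider the invertible operators
\[
T_b:P_g\to P_g,\qquad p\mapsto u_{gbg^{-1}}\,p\,u_b^{-1},\qquad b\in N.
\]
By \eqref{commutation} and the invariance of $\beta$,
\[
T_bT_a=\beta(gag^{-1},gbg^{-1})\,\beta(a,b)^{-1}\,T_aT_b=T_aT_b.
\]
So they have a common eigenvector $p$. Then $Rp=pR$ is a non-zero graded sub-bimodule and must equal $P$. Thus every simple bimodule is free of rank one on each side. This applies also to the dual $P^*$, so $P^*\ot_RP$ and $P\ot_RP^*$ have the same dimension as $R$. The evaluation and coevaluation maps are non-zero and $R$ is a simple graded bimodule, so both maps are isomorphisms.
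\end{proof}

\begin{proposition}
\label{transitive}
For every $\L\in\mathbb{L}_0(G)$ there is $\M\in\BrPic(\A)$ such that $\Phi_\M(\L)=\Rep(G)$.
\end{proposition}

\begin{proof}
Attach $N$, $\beta$, and $R$ to $\L$ as above. By Lemma~\ref{pointed}, the category $\B={}_R\A_R$ is equivalent to $\Vec_K^\omega$ for some finite group $K$ and cocycle $\omega$. By (M1), $\M=\A_R$ is an invertible $(\A,\B)$-bimodule category.

Every $X\in\L$ is supported on $N$, and \eqref{scalar} and \eqref{commutation} give
\[
(b\cdot x)\ot u_bu_a^{-1}=x\ot\beta(a,b)\,u_bu_a^{-1}=x\ot u_a^{-1}u_b,\qquad a,b\in N,\ x\in X_a.
\]
By Lemma~\ref{criterion} and \eqref{underlying}, $\Phi_\M(X)$ lies over a multiple of the unit of $\B$, that is, $\Phi_\M(X)\in\Rep(K)$. Since $\Rep(K)$ is symmetric and $\L'=\L$, we get
\[
\Phi_\M(\L)\subset\Rep(K)\subset\Rep(K)'\subset\Phi_\M(\L)'=\Phi_\M(\L).
\]
So $\Phi_\M(\L)=\Rep(K)$. In particular $\Rep(K)$ is braided equivalent to $\Rep(G)$, whence $K\cong G$.

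By Corollary~\ref{untwisted}, $\omega$ is a coboundary, so there is a tensor equivalence $\A\cong\B$. It makes $\M$ an invertible $\A$-bimodule category. Like any tensor equivalence it preserves multiples of the unit, so it identifies $\Rep(K)\subset\Z(\B)$ with $\Rep(G)\subset\Z(\A)$.
\end{proof}

We can now state the theorem of Nikshych and Riepel in full.

\begin{theorem}
\label{main}
For every finite group $G$, the group
\[
\BrPic(\Vec_G)\cong\Aut^{br}(\Z(\Vec_G))
\]
acts transitively on $\mathbb{L}_0(G)$. The stabilizer of $\Rep(G)$ consists of the induced autoequivalences $\Delta_F$, $F\in\Aut(\Vec_G)$, and is isomorphic to $H^2(G,k^\times)\rtimes\Out(G)$. In particular, formula \eqref{order} holds.
\end{theorem}

\begin{proof}
Propositions~\ref{stab} and~\ref{transitive} give the stabilizer and transitivity for $\BrPic(\Vec_G)$. The isomorphism \eqref{ENO} of \cite[Theorem 1.1]{ENO2} carries both statements to $\Aut^{br}(\Z(\Vec_G))$. Formula \eqref{order} is the orbit-stabilizer formula.
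\end{proof}

\begin{remark}
The trivial cocycle plays a special role in Corollary~\ref{untwisted}. Two equivalent Lagrangian subcategories outside $\mathbb{L}_0(G)$ can lie in different orbits, even when $G$ is Abelian; an example is given by Nikshych in \cite{Ni}.
\end{remark}

\section{Examples}
\label{examples}

\begin{example}
Suppose that the only normal Abelian subgroup of $G$ is the trivial one. By Lemma~\ref{bicharacter} every Lagrangian subcategory is contained in $\Rep(G)$, and so equals it. We recover \cite[Corollary 7.8]{NR}:
\[
\BrPic(\Vec_G)\cong H^2(G,k^\times)\rtimes\Out(G).
\]
\end{example}

\begin{example}
Let $G=\mathbb{F}_p^n$. The elements of $\mathbb{L}_0(G)$ correspond to the maximal totally singular subspaces of the split quadratic space $G\oplus G^*$. There are $\prod_{i=0}^{n-1}(p^i+1)$ of them, so \eqref{order} becomes
\[
p^{n(n-1)/2}\,|GL_n(\mathbb{F}_p)|\,\prod_{i=0}^{n-1}(p^i+1)=2p^{n(n-1)}(p^n-1)\prod_{i=1}^{n-1}(p^{2i}-1).
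\]
This is the order of $O^+_{2n}(\mathbb{F}_p)$, in agreement with the description of $\BrPic(\Vec_G)$ for Abelian $G$ in \cite{ENO2}.
\end{example}

\end{document}
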